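# Low energy 2+1 string gravity; uniqueness of the black hole solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stationary non-degenerate black holes of three-dimensional heterotic string gravity that approach the linear dilaton cylinder are classified. Only one Killing field is assumed, the generator of the horizon, which is taken to be timelike in the exterior. Cyclic symmetry, staticity and an ansatz for the dilaton are not assumed. For non-zero axion charge, the topology of the exterior and the number of horizon components are arbitrary as well. Every such black hole is shown to be a Horne–Horowitz black string, charged by a Hassan–Sen transformation and set in rotation by a linear change of the Killing coordinates. In particular, there are no non-uniform black strings in this class. The proof rests on a new divergence identity whose weights solve a pair of coupled eikonal equations.

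## I. 2+1 heterotic string dynamical equations

García-Díaz and Gutiérrez-Cano [1] derived the field equations of the low energy string action of [2]. They obtained rotating black holes by $SL(2,R)$ transformations of two static cyclic symmetric solutions, one with axion charge and one with electric charge. The present work allows both charges, drops the symmetry assumption, and determines all the black holes.

The conventions are those of [1], with $-2\Lambda=4/l^2$, $l=1$, and no further dilaton potential. The Chern–Simons constant left free there is given its heterotic value.

### A. String frame

The action is
$$
\int d^3x\sqrt{-g}\,e^{-2\Phi}\Big[R+4+4(\nabla\Phi)^2-F^2-\tfrac1{12}H^2\Big],\qquad H_{\mu\nu\lambda}=3B_{[\mu\nu,\lambda]}-6A_{[\mu}F_{\nu\lambda]}. \tag{1.1}
$$
The equation for $B$ integrates to $H=2m\,\epsilon$ with $m=Qe^{2\Phi}$. Here $\epsilon$ is the volume form and the constant $Q$ is the axion charge. The remaining equations are
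$$
\begin{aligned}
&\mathcal R_{\mu\nu}:=R_{\mu\nu}+2\nabla_\mu\nabla_\nu\Phi=2F_{\mu\alpha}F_\nu{}^\alpha-2m^2g_{\mu\nu},\\
&e^{2\Phi}\nabla^2e^{-2\Phi}=4+F^2-4m^2,\\
&\nabla_\lambda(e^{-2\Phi}F^{\lambda\mu})+Q\,\epsilon^{\mu\nu\lambda}F_{\nu\lambda}=0 .
\end{aligned}\tag{1.2}
$$

### B. Stationary fields

Let the fields be smooth and invariant under a timelike Killing field $\partial_t$ with orbit space $(\Sigma,h)$. Write
$$
g=-N^2\vartheta^2+h,\qquad \vartheta=dt+V,\qquad dV=\frac{2\tau}{N}\,\epsilon_h,\qquad \sqrt2\,F=d\psi\wedge\vartheta+\beta\,\epsilon_h, \tag{1.3}
$$
with $\epsilon=N\,dt\wedge\epsilon_h$. The potential $\psi$ exists locally because $dF=0$.

From now on $\nabla$, $\Delta$ and the Gauss curvature $K$ refer to $h$, and
$$
W=Ne^{-2\Phi},\qquad w=\ln W,\qquad \mathfrak L=\Delta+\nabla w\cdot\nabla .
$$
In an orthonormal frame with $e^0=N\vartheta$, the Kaluza–Klein formulas give
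$$
\mathcal R_{00}=\mathfrak L\ln N+2\tau^2,\qquad \mathcal R_{0i}=-\frac{\epsilon_{ij}\nabla^j(WN\tau)}{WN},
$$
$$
\mathcal R_{ij}=(K+2\tau^2)h_{ij}-\nabla_i\nabla_jw-N^{-2}\nabla_iN\nabla_jN .
$$
Since $F^2=\beta^2-|\nabla\psi|^2/N^2$, the system (1.2) is equivalent to
$$
\nabla\nabla w+N^{-2}(dN\otimes dN-d\psi\otimes d\psi)=(K+2m^2+2\tau^2-\beta^2)\,h, \tag{1.4a}
$$
$$
\mathfrak Lw=4-2m^2-2\tau^2+\beta^2, \tag{1.4b}
$$
$$
\mathfrak L\ln N=N^{-2}|\nabla\psi|^2+2m^2-2\tau^2, \tag{1.4c}
$$
$$
\mathfrak L\psi-2\nabla\ln N\cdot\nabla\psi=-2N\beta(\tau+m), \tag{1.4d}
$$
$$
d(W\beta)=-2Q\,d\psi,\qquad d(WN\tau)=W\beta\,d\psi . \tag{1.4e}
$$

### C. Black hole boundary conditions

A solution will be called a *regular black hole* if it has the following properties.

**(H1) Exterior.** $\Sigma$ is a connected oriented surface with compact non-empty boundary, and $N>0$ in its interior. The genus and the number of boundary circles are arbitrary.

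**(H2) Horizon.** On the double of $\Sigma$ across $\partial\Sigma$, the fields $h$ and $\Phi$ are smooth and even. The function $N$ is smooth and odd, with $dN\neq0$ on $\partial\Sigma$. The form $d\psi$ is smooth, even, and zero on $\partial\Sigma$. The functions $\beta$ and $\tau$ are bounded near $\partial\Sigma$. These are the properties inherited from a smooth bifurcate Killing horizon of $\partial_t$.

**(H3) Infinity.** Outside a compact set, $\Sigma$ is a half-cylinder with coordinates $z>z_0$ and $x\sim x+L$. For some $\delta\in(1,2]$ and $N_\infty>0$, the quantities
$$
h-dz^2-dx^2,\qquad \Phi+z,\qquad N-N_\infty
$$
and their first derivatives are $O(e^{-\delta z})$, and so is $d\psi$. Nothing is required of $V$ or $\beta$.

**(H4) Only if $Q=0$.** The potential $\psi$ is globally defined and vanishes on all of $\partial\Sigma$.

Condition (H4) is automatic when $\Sigma$ is a half-cylinder. For $Q\ne0$ the same property follows from (1.4e), by taking $\psi=-W\beta/2Q$.

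## II. Horne–Horowitz, Anderson–Kaloper and Chan–Mann black strings

The static solution with $F=0$ found by Horne and Horowitz in 1991 [3] has $e^{-2\Phi}=r$ and $g=-N_0^2dt^2+h$, where
$$
N_0^2=1-\frac Mr,\qquad h=\frac{dr^2}{4(r-M)(r-Q^2/M)}+\Big(1-\frac{Q^2}{Mr}\Big)dx^2,\qquad r\ge M>|Q|. \tag{2.1}
$$
In 1995, Anderson and Kaloper [4] gave it electric charge by a Hassan–Sen transformation [5]. They also suggested that a larger family, carrying momentum, should exist. Applying $t\to t+vx$ to their first solution before identifying $x\sim x+L$ gives
$$
\begin{aligned}
&g=-\frac{N_0^2}{(1-\eta^2N_0^2)^2}\,\vartheta^2+h,\qquad \vartheta=dt+\Big(v+\frac{\eta^2Q}{r}\Big)dx,\\
&e^{-2\Phi}=r\,(1-\eta^2N_0^2),\qquad H=2Qe^{2\Phi}\epsilon,\\
&\sqrt2\,A=\frac{\eta N_0^2}{1-\eta^2N_0^2}\,\vartheta+\frac{\eta Q}{r}\,dx .
\end{aligned}\tag{2.2}
$$

For $\eta=0$ this is the stationary Horne–Horowitz string of [1]. For $Q=v=0$, the coordinates $\varrho=e^{-2\Phi}$ and $t'=t/[2(1-\eta^2)]$ bring the metric to
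$$
g=-\frac{4(\varrho-M)(\varrho-\eta^2M)}{\varrho^2}\,dt'^2+\frac{d\varrho^2}{4(\varrho-M)(\varrho-\eta^2M)}+dx^2 .
$$
This is the Chan–Mann string [6], the product of a circle and the charged two-dimensional black hole [7]. Restoring $v$ gives its rotating form [1], which also arises as a large dimension limit [8]. Charged black strings have been constructed from deformed WZW models as well [9].

Thus the local form of (2.2) is known. The result of this paper is that there is nothing else.

**Theorem.** *Every regular black hole of the theory (1.1) is given by (2.1)–(2.2), with*
$$
M>|Q|,\qquad |\eta|<1,\qquad v\in\mathbb R,\qquad L>0,
$$
*up to a diffeomorphism of $\Sigma$, a constant rescaling of $t$, and the addition to $t$ of a function on $\Sigma$. In particular, the horizon is connected, $\Sigma$ is a half-cylinder, and a second Killing field exists. Conversely, all these fields are regular black holes.*

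The closest uniqueness theorems concern static asymptotically flat black holes [10, 11, 12], or branes assumed to be invariant along their world-volume [11, 13]. That invariance is a real restriction in general, since non-uniform black strings occur in higher-dimensional gravity [14]. Here it is a conclusion.

The proof uses several older ideas: the functional relation between lapse and electric potential [15], divergence identities with a sign [16], doubling across the horizon [17], and weights read off from a model solution [18]. Its geometric input is the Fiala–Hartman inequality [19], which Brendle and Hung [20] used to prove a positive energy theorem. The new ingredients are the identity of Sec. IV and the construction of its weights in Sec. V. They are designed for $Q\neq0$, where (2.1) is not a product.

## III. Removal of the Maxwell field

The functions $W$ and $\psi$ vanish on $\partial\Sigma$, so (1.4e) integrates to
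$$
\beta=-\frac{2m\psi}{N},\qquad \tau=-\frac{m\psi^2}{N^2}. \tag{3.1}
$$
Put $y_\pm=N\pm\psi$, $Y=y_+y_-$ and $m_0=mY/N^2$. Then $2m^2+2\tau^2-\beta^2=2m_0^2$. Equations (1.4c) and (1.4d) become
$$
\mathfrak Ly_\pm=\frac{|\nabla y_\pm|^2}{N}+\frac{2m^2}{N^3}\,y_\mp\,y_\pm^3 . \tag{3.2}
$$
Equivalently, $\psi$ and $Y$ solve the same linear equation:
$$
\operatorname{div}(WN^{-2}\nabla\phi)=4m^2WN^{-4}\,Y\phi\qquad\text{for }\phi=\psi\text{ and }\phi=Y. \tag{3.3}
$$

We first show that $Y>0$ in the interior and at infinity. By (H2), $\psi=O(N^2)$, so $y_\pm$ and $Y$ are positive just outside the horizon. By (3.3), $Y$ is a subsolution, and it vanishes on $\partial\Sigma$. The maximum principle forces its limit at infinity to be positive. Hence $y_\pm>0$ near infinity too.

The set $\{y_-<0\}$ therefore has compact closure in the interior. On it $y_+>0$, so the last term in the equation for $y_-$ is non-positive. The minimum principle shows that this set is empty, and the strong minimum principle then gives $y_->0$. The same argument applies to $y_+$.

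Now $\eta=\psi/Y$ is smooth up to the horizon and has a limit $\eta_\infty$ at infinity. By (3.3),
$$
\operatorname{div}(WN^{-2}Y^2\nabla\eta)=0 .
$$
Multiply by the positive part of $\pm(\eta-\eta_\infty)-\varepsilon$, which has compact support for $\varepsilon>0$, and integrate. There is no horizon term, because $WN^{-2}Y^2=O(N^3)$. It follows that $\eta$ is constant.

Define $N_0=Y/N$ and $e^{-2\Phi_0}=W/N_0$. Then $m_0=Qe^{2\Phi_0}$ and
$$
N=\frac{N_0}{1-\eta^2N_0^2},\qquad \psi=\frac{\eta N_0^2}{1-\eta^2N_0^2},\qquad e^{-2\Phi}=e^{-2\Phi_0}(1-\eta^2N_0^2). \tag{3.4}
$$
Rescale $t$ so that $N_0\to1$ at infinity. Then $|\eta|<1$. Differentiating (3.4) gives
$$
N^{-2}(dN\otimes dN-d\psi\otimes d\psi)=d\ln N_0\otimes d\ln N_0,\qquad N^{-2}dY=2\,d\ln N_0 .
$$
The system (1.4) thus reduces to
$$
\nabla\nabla w+d\ln N_0\otimes d\ln N_0=(K+2m_0^2)h,\qquad \mathfrak Lw=4-2m_0^2,\qquad \mathfrak L\ln N_0=2m_0^2 . \tag{3.5}
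$$

Consequently $(h,N_0,\Phi_0)$ is a static solution with $F=0$ and the same axion charge. After a shift of $z$ it satisfies (H1)–(H3). Sections IV and V show that it is (2.1). The subscript $0$ is dropped in those sections.

## IV. Divergence identity for static fields

### A. Static equations

Put
$$
\rho=-2\Phi,\qquad \omega=\rho+2\ln N,\qquad \mu=m^2=Q^2e^{-2\rho},
$$
so that $w=(\rho+\omega)/2$. Equations (3.5) imply
$$
\Delta\rho=4-4\mu-\nabla w\cdot\nabla\rho,\qquad \Delta\omega=4-\nabla w\cdot\nabla\omega,\qquad K=2-3\mu-\tfrac12\nabla\rho\cdot\nabla\omega . \tag{4.1}
$$

We shall need the bound $\mu<1$ on all of $\Sigma$. Suppose $Q\ne0$. The first equation reads
$$
(\Delta+\nabla\ln N\cdot\nabla)\rho+|\nabla\rho|^2=4(1-\mu).
$$
By (H2), this is a regular elliptic equation on the three-manifold obtained by rotating $\Sigma$ about $\partial\Sigma$, with the distance to $\partial\Sigma$ as polar radius. Since $\rho\to\infty$ at infinity, $\rho$ attains a minimum, and there $\mu\le1$. Hence $\rho-\ln|Q|\ge0$ everywhere. This function is not constant, so the strong maximum principle makes it positive.

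### B. The weights

Let $\xi\ge0$ and $\zeta$ be two variables, and set
$$
P=e^{\zeta}\cosh\xi,\qquad Z=e^\zeta\sinh\xi,\qquad \alpha=P^2+Z^2,\qquad D=P^2-Z^2 .
$$
Define $\gamma(\alpha,D,\rho)$ as the non-negative root of
$$
4\gamma(\gamma+D)=\mu S^2,\qquad\text{where}\quad C=\alpha+\gamma,\quad S=\sqrt{C^2-D^2}. \tag{4.2}
$$
For $0\le\mu<1$ the other root of this quadratic is negative, so $\gamma$ is smooth.

The algebra becomes rational in the variables
$$
q=1-\frac{2(\gamma+D)}{C+D},\qquad p=1-\frac{\mu}{1-q},\qquad \sigma=\frac{C+D}{2p}.
$$
Equation (4.2) and $\mu<1$ give $2\gamma<C-D$, unless both sides vanish. It follows that $0\le q<p\le1$, and
$$
\begin{gathered}
\alpha=\sigma p(1+q),\qquad D=\sigma(p-q),\qquad \gamma=\sigma q(1-p),\qquad \mu=(1-p)(1-q),\\
C=\sigma(p+q),\qquad S=2\sigma\sqrt{pq},\qquad 2P^2=2\sigma p-\gamma,\qquad 2Z^2=\sigma q(1+p).
\end{gathered}\tag{4.3}
$$
Introduce also
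$$
G=(2-\mu)S,\qquad \rho_*=2\sqrt{pq},\qquad \omega_*=2\sqrt{p/q},\qquad \theta=\frac{\gamma}{2Z^2}=\frac{1-p}{1+p}.
$$
These definitions are modelled on (2.1). There one can take $D=1$, $p=h_{xx}$ and $q=N^2$, and then $G,\rho_*,\omega_*$ are the derivatives of $\alpha,\rho,\omega$ with respect to radial distance.

Finally, define $f=f(\xi,\mu)>0$ by
$$
f^2=\frac{G^2}{4(\alpha^2-D^2)}=\Big(1-\frac\mu2\Big)^2\Big(1+\frac{\gamma}{2Z^2}\Big)\Big(1+\frac{\gamma}{2P^2}\Big)=\frac{p\,(2-\mu)^2}{(1+p)(2p-q+pq)} . \tag{4.4}
$$
The last expression shows that $f$ is smooth down to $\xi=0$. It also gives $f^2\le2$, because $2p-q+pq\ge p(1+q)$ and $(1+p)(1+q)\ge2-\mu$. Moreover $\theta\le\mu/(1-q)\le\mu\alpha/D$. Hence
$$
1-\tfrac12\mu\le f\le\min\{\sqrt2,\ 1+\mu\cosh2\xi\}. \tag{4.5}
$$

### C. Sum of squares

For vectors $X_1,X_2$ put
$$
\mathfrak q(X_1,X_2)=\tfrac12\big[(P^2+\gamma)|X_1|^2+\gamma\,X_1\cdot X_2+Z^2|X_2|^2\big],
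$$
and let $U=2\alpha+4\gamma+\mu(\alpha-2D-4\gamma)$. Equations (4.1) give
$$
\alpha K=(P^2+\gamma)\Delta\rho+Z^2\Delta\omega+\mathfrak q(\nabla\rho,\nabla\omega)-U .
$$
If $\xi$ and $\zeta$ are Lipschitz functions on $\Sigma$, this can be written as
$$
\alpha K+\nabla\alpha\cdot\nabla\ln f+4f^2\alpha=I+\operatorname{div}\big[(P^2+\gamma)\nabla\rho+Z^2\nabla\omega\big], \tag{4.6}
$$
where
$$
I=4f^2\alpha+\nabla\alpha\cdot\nabla\ln f-U+\mathfrak q(\nabla\rho,\nabla\omega)-\nabla(P^2+\gamma)\cdot\nabla\rho-\nabla(Z^2)\cdot\nabla\omega .
$$

**Lemma 1.** *Suppose that $|\nabla(\zeta+\xi)|=|\nabla(\zeta-\xi)|=f(\xi,\mu)$ almost everywhere. Put $\lambda=1+\theta+2\,\partial\gamma/\partial D$. Then, almost everywhere,*
$$
2I\ \ge\ \big|Z(\nabla\omega+\theta\nabla\rho)-2\nabla Z\big|^2+\Big|P\nabla\rho-\frac{P\,\nabla\alpha}{\sigma(2-\mu)}-\frac{\lambda\nabla D}{2P}\Big|^2+\frac{1-\lambda^2}{4P^2}\,|\nabla D|^2 . \tag{4.7}
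$$
*Moreover $|\lambda|<1$ if $\mu>0$, and $\lambda=1$ if $\mu=0$.*

*Proof.* This is an algebraic inequality in $\xi,\zeta,\rho$ and the four gradients. Both sides are continuous at $\xi=0$, so we may assume $\xi>0$.

*Step 1: identities for the weights.* From (4.3),
$$
S\rho_*=2C-4\gamma-2D,\qquad U=(2-\mu)(\alpha+2\gamma)+\mu S\rho_*, \tag{4.8}
$$
$$
(P^2+\gamma)\rho_*+\tfrac12\gamma\omega_*=\tfrac12\gamma\rho_*+Z^2\omega_*=\tfrac12G,\qquad \tfrac14G(\rho_*+\omega_*)=(2-\mu)\alpha . \tag{4.9}
$$
Differentiating (4.2), with $d\mu=-2\mu\,d\rho$, gives
$$
E\,d\gamma=\mu C\,d\alpha-(2\gamma+\mu D)\,dD-\mu S^2d\rho, \tag{4.10}
$$
where
$$
E=4\gamma+2D-\mu C=2\gamma(1+q)+(2-\mu)D\ \ge D .
$$
Denote the partial derivatives of $\gamma$ by subscripts. Then $\gamma_\rho\le0$, and (4.8) gives $G\gamma_\alpha+\rho_*\gamma_\rho=\mu S$.

The differentiated relation (4.2) also reads
$$
\mu S\,dS=(4\gamma+2D)\,d\gamma+2\gamma\,dD+\mu S^2d\rho .
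$$
Combine it with $S\,dS=C\,dC-D\,dD$ and $4(\gamma+D)=S(\omega_*-\rho_*)$ to obtain
$$
dG=\frac{2C}{S}\,d\alpha-\tfrac12(\omega_*-\rho_*)\,dD+\rho_*\,d\gamma+\mu S\,d\rho . \tag{4.11}
$$

*Step 2: an exact formula for $I$.* The hypothesis says that $\nabla\xi\cdot\nabla\zeta=0$ and $|\nabla\xi|^2+|\nabla\zeta|^2=f^2$. Therefore
$$
|\nabla\alpha|^2=G^2+|\nabla D|^2,\qquad D\,\nabla\alpha\cdot\nabla D=\alpha|\nabla D|^2 .
$$
Put $u=\nabla\alpha/G$. These relations and (4.4) give
$$
|u|^2=1+\frac{|\nabla D|^2}{G^2},\qquad 4f^2\alpha+\nabla\alpha\cdot\nabla\ln f=u\cdot\nabla G .
$$
Let $X_1=\nabla\rho-\rho_*u$ and $X_2=\nabla\omega-\omega_*u$. By Step 1,
$$
\begin{aligned}
\nabla\gamma&=\mu S\,u+\gamma_D\nabla D+\gamma_\rho X_1,\\
\nabla G&=2(2-\mu)C\,u-\tfrac12(\omega_*-\rho_*)\nabla D+\rho_*\nabla\gamma+\mu S\,\nabla\rho,\\
\mathfrak q(\nabla\rho,\nabla\omega)&=\mathfrak q(X_1,X_2)+\tfrac12G\,u\cdot(\nabla\rho+\nabla\omega)-(2-\mu)\alpha|u|^2 .
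\end{aligned}
$$
In addition $\nabla (P^2)=\frac12(Gu+\nabla D)$ and $\nabla (Z^2)=\frac12(Gu-\nabla D)$.

Substitute all of these into $I$. By (4.8), the terms proportional to $|u|^2$ add up to $U|u|^2$. The result is
$$
I=\frac{U}{G^2}|\nabla D|^2+\mathfrak q(X_1,X_2)-\gamma_\rho|X_1|^2-\tfrac12\nabla D\cdot\big[\lambda X_1-(X_2+\theta X_1)\big]. \tag{4.12}
$$

*Step 3: two inequalities.* Both are homogeneous, so take $\sigma=1$. The first is
$$
\frac{2U}{G^2}\ \ge\ \frac{2(\alpha+2\gamma)}{(2-\mu)S^2}\ \ge\ \frac{\alpha}{\alpha^2-D^2}=\frac1{4P^2}+\frac1{4Z^2}. \tag{4.13}
$$
Its left part follows from (4.8). For the other part, use $2-\mu=1+p+\gamma$ and $\alpha^2-D^2=q(1+p)(2p-\gamma)$. It then amounts to the non-negativity of
$$
(\alpha+2\gamma)(1+p)(2p-\gamma)-2p\alpha(1+p+\gamma)=\gamma\big[2(1+p)(2p-\gamma)-(1+3p)\alpha\big].
$$
This holds because $2p-\gamma=\alpha+D$ and $1+3p\le2(1+p)$.

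The second inequality concerns $-\gamma_D=(2\gamma+\mu D)/E$. This is less than $1$, since $\mu<1$. On the other hand,
$$
2\gamma+\mu D=(1-p)\big[2q+(1-q)(p-q)\big]\ge p(1-p),
$$
$$
E=2q(1-p)(1+q)+(2-\mu)(p-q)\le2p .
$$
Thus $-2\gamma_D\ge1-p$, and so $-1<\lambda\le1-p\theta$. If $\mu>0$, then $\theta>0$ and $|\lambda|<1$. If $\mu=0$, then $\gamma=\theta=0$ and $\lambda=1$.

*Step 4: completing the squares.* Since $\gamma=2\theta Z^2$ and $0\le\theta<1$,
$$
2\mathfrak q(X_1,X_2)\ge Z^2|X_2+\theta X_1|^2+P^2|X_1|^2 .
$$
Insert this, (4.13) and $\gamma_\rho\le0$ into (4.12):
$$
2I\ge\Big|Z(X_2+\theta X_1)+\frac{\nabla D}{2Z}\Big|^2+\Big|PX_1-\frac{\lambda\nabla D}{2P}\Big|^2+\frac{1-\lambda^2}{4P^2}|\nabla D|^2 . \tag{4.14}
$$
By (4.9), $Z^2(\omega_*+\theta\rho_*)\,u=\frac12\nabla\alpha$. Also $\rho_*u=\nabla\alpha/[\sigma(2-\mu)]$. Hence (4.14) coincides with (4.7) term by term. ∎

## V. Uniqueness of the Horne–Horowitz black string

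We construct weights that satisfy the hypothesis of Lemma 1 on larger and larger parts of $\Sigma$, and show that $\int I$ tends to zero.

### A. Gauss–Bonnet inequality

Let $\mathcal M$ be a smooth compact connected oriented surface with two boundary circles $\Gamma$ and $\bar\Gamma$, a distance $T$ apart. Let $d$ be the distance from $\Gamma$, and let $k$ be the geodesic curvature of $\Gamma$ with the Gauss–Bonnet sign.

We use the following theorem of Fiala, Hartman and Shiohama–Shioya–Tanaka [19]; see also [20, Sec. 2]. The length of $\{d=s\}$ agrees for almost all $s\in(0,T)$ with a function $\mathcal L(s)$ such that $\mathcal L(s)-cs$ is non-increasing for some constant $c$. For almost all $s$, the set $\{d\le s\}$ has piecewise smooth boundary, and
$$
\mathcal L'(s)\le2\pi\chi(\{d\le s\})-\mathcal G(s),\qquad \mathcal G(s)=\int_{\{d\le s\}}K+\oint_\Gamma k .
$$
The set $\{d\le s\}$ is connected and has at least two boundary components, so $\chi\le0$. Thus $d\mathcal L\le-\mathcal G\,ds$ as measures.

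**Lemma 2.** *Let $f>0$ be Lipschitz on $(\mathcal M,h)$, and let $d$ and $T$ now be measured with $f^2h$. Let $j$ be smooth, non-increasing, and zero on $[T_1,\infty)$ for some $T_1<T$. Then, with all other quantities referring to $h$,*
$$
\int_{\mathcal M}\big[j(d)K+\nabla (j(d))\cdot\nabla\ln f+f^2j''(d)\big]\le-\oint_\Gamma\big[j(0)\,k+j'(0)\,f\big]. \tag{5.1}
$$

*Proof.* For $f=1$,
$$
\int j(d)K=-j(0)\mathcal G(0)-\int j'\mathcal G\,ds\le-j(0)\mathcal G(0)+\int j'\,d\mathcal L .
$$
The last integral equals $-j'(0)\mathcal L(0)-\int j''\mathcal L\,ds$, and the coarea formula gives (5.1).

For smooth $f$, apply this result to $f^2h$. Its curvature measures are $(K-\Delta\ln f)\,dA$ and $(k+\partial_n\ln f)\,ds$, with $n$ the outward normal. One integration by parts gives (5.1).

For Lipschitz $f$, take smooth approximations converging uniformly and in $W^{1,2}$. Their distance functions converge uniformly and have bounded gradients, so those gradients converge weakly in $L^2$. Every term of (5.1) passes to the limit. ∎

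### B. Construction of the weights

For large $\ell$, let $\Sigma_\ell$ be $\Sigma$ with the region $z>\ell$ removed. Let $\Gamma=\{z=\ell\}$, and let $\mathcal M$ be the double of $\Sigma_\ell$ across the horizon.

Take a continuous function $f$ on $\Sigma_\ell$ with $\frac12\le f\le\sqrt2$, and extend it evenly to $\mathcal M$. For a point of $\Sigma_\ell$, let $d_+$ be its $f^2h$-distance from $\Gamma$, and let $d_-$ be that of its mirror image. Folding curves into $\Sigma_\ell$ shows that $d_-\ge d_+$. On the horizon $d_-=d_+$; let $d_0$ be this common value at a fixed horizon point. Define
$$
\xi=\tfrac12(d_--d_+)\ge0,\qquad \zeta=d_0-\tfrac12(d_++d_-).
$$

The map sending $f$ to the function $f(\xi,\mu)$ of (4.4) is continuous in the uniform norm. By (4.5) it preserves the convex set $\frac12\le f\le\sqrt2$. Its image is relatively compact, because $\xi$ is $\sqrt2$-Lipschitz and vanishes on the horizon. Schauder's theorem gives a fixed point, which is Lipschitz.

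For this fixed point, $\zeta\pm\xi=d_0-d_\pm$ and $|\nabla d_\pm|=f(\xi,\mu)$ almost everywhere. Hence Lemma 1 applies.

The following estimates are uniform in $\ell$. On a fixed compact set, $\xi$, $\zeta$ and $\nabla f$ are bounded. On the end, $\mu=O(e^{-4z})$ and $\xi\le\sqrt2\,z+O(1)$. So (4.5) gives
$$
f-1=O\big(e^{-(4-2\sqrt2)z}\big),
$$
which is integrable in $z$. Consequently $d_\pm=\ell\mp z+O(1)$, and
$$
d_0=\ell+O(1),\qquad T=2\ell+O(1),\qquad \xi=z+O(1),\qquad \zeta=O(1).
$$
Thus $\alpha$ is comparable to $e^{2z}$ and $D$ is comparable to $1$. It follows that $\gamma=2\theta Z^2\le\mu\alpha^2/D$ is bounded, and (4.10) shows that $\nabla\gamma$ is bounded. From (4.4),
$$
f=1+\frac\gamma\alpha+O(e^{-4z}),\qquad |\nabla f|=O(1). \tag{5.2}
$$
Finally, $K\to0$ at infinity by (4.1).

### C. The boundary term

Apply Lemma 2 with $j(s)=\frac12e^{2(d_0-s)}$, cut off smoothly and monotonically between $s=T-2$ and $s=T-1$. Where $d\ge T-2$, the integrand is $O(e^{-2\ell})$ with or without the cut-off. The area of $\mathcal M$ is $O(\ell)$, so removing the cut-off costs $o(1)$ as $\ell\to\infty$.

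The weights at a point and at its mirror image add up to
$$
\tfrac12e^{2(\zeta+\xi)}+\tfrac12e^{2(\zeta-\xi)}=\alpha .
$$
With the constant $\alpha_0=j(0)=O(e^{2\ell})$, we obtain
$$
\int_{\Sigma_\ell}\big[\alpha K+\nabla\alpha\cdot\nabla\ln f+4f^2\alpha\big]\le\alpha_0\oint_\Gamma(2f-k)+o(1). \tag{5.3}
$$

Now integrate (4.6). The horizon does not contribute, because $\partial_n\rho=0$ there, while $Z^2=O(N^2)$ and $\nabla\omega=O(1/N)$. On $\Gamma$ one has $\alpha=\alpha_0+O(e^{-2\ell})$, and therefore
$$
(P^2+\gamma)\partial_n\rho+Z^2\partial_n\omega=\alpha\,\partial_nw+\gamma\,\partial_n\rho-D\,\partial_n\ln N=\alpha_0\,\partial_nw+2\gamma+o(1).
$$
By (5.2), $2f\alpha_0=2\alpha_0+2\gamma+o(1)$. The terms $2\gamma$ cancel, leaving
$$
\int_{\Sigma_\ell}I\le\alpha_0\oint_\Gamma(2-k-\partial_nw)+o(1). \tag{5.4}
$$

The remaining integral is controlled by the field equations. Let a prime denote the arc-length derivative along $\Gamma$. The tangential component of the tensor equation in (3.5) is
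$$
w''+k\,\partial_nw+(N'/N)^2=K+2\mu .
$$
Eliminating $K$ with (4.1) gives
$$
(k+\partial_nw)^2-4+2w''=k^2-2\mu+(\partial_n\ln N)^2-(N'/N)^2-w'^2 .
$$
By (H3), the right side is $O(e^{-2\delta\ell})$ and $k+\partial_nw-2=O(e^{-\delta\ell})$. Since $\oint w''=0$,
$$
\oint_\Gamma(k+\partial_nw-2)=O(e^{-2\delta\ell}).
$$
As $\delta>1$ and $I\ge0$, we conclude that
$$
\lim_{\ell\to\infty}\int_{\Sigma_\ell}I=0 . \tag{5.5}
$$

### D. The case of equality

Along a sequence $\ell\to\infty$, the functions $\xi$ and $\zeta$ converge locally uniformly to Lipschitz functions on $\Sigma$, which we denote by the same letters. By (5.5), each term on the right of (4.7) tends to zero in $L^1$.

The first term shows that $\nabla Z$ converges strongly in $L^2$ on compact subsets of the interior. If $Q\ne0$, the third term shows that $\nabla D\to0$ there. If $Q=0$, then $\sigma=P^2$ and the second term is $|P\nabla\rho-2\nabla P|^2$, so $\nabla P$ converges strongly.

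In both cases $\nabla\xi$ and $\nabla\zeta$ converge strongly. The limit functions therefore satisfy $|\nabla(\zeta\pm\xi)|=f$, and all three terms in (4.7) vanish for them.

We claim that $D\equiv1$. Since $\zeta$ vanishes at the chosen horizon point, it suffices to show that $\nabla D=0$. For $Q\neq0$ this has just been proved.

For $Q=0$ we have $f=1$, and $P$ and $Z$ are constant multiples of $e^{\rho/2}$ and $Ne^{\rho/2}$. Hence $\varphi=\ln(P+Z)$ extends smoothly to the complete double of $\Sigma$. It equals $\zeta+\xi$ on $\Sigma$ and $\zeta-\xi$ on the mirror copy, so $|\nabla\varphi|=1$.

By (4.1), $P$ and $Z$ both solve $\Delta\phi=(1+K/2)\phi$. The curvature $\kappa=\Delta\varphi$ of the level curves of $\varphi$ thus equals $K/2$. Along a gradient line it obeys the Riccati equation
$$
\dot\kappa=-\kappa^2-K=-\kappa(\kappa+2).
$$
Each gradient line is complete and leaves every compact set in both directions, so $\kappa\to0$ at both ends. Solutions of an autonomous first-order equation are monotone, hence $\kappa\equiv0$ and $\nabla\varphi$ is parallel.

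The function $\zeta$ is the even part of $\varphi$, so $\nabla\zeta$ is parallel too. It vanishes at a maximum point of $\zeta$ on the horizon, and therefore everywhere. This proves the claim.

With $D=1$ we have $|\nabla\xi|=f>0$, so $Z\not\equiv0$. The linear equation $2\nabla Z=Z(\nabla\omega+\theta\nabla\rho)$ then gives $Z>0$ throughout the interior. The vanishing of the squares in (4.14) means that $X_1=X_2=0$. Hence
$$
|u|=1,\qquad \nabla\rho=\rho_*u,\qquad \nabla\omega=\omega_*u,\qquad \nabla\gamma=\mu S\,u,\qquad \nabla C=2S\,u .
$$

Define $y\ge0$ by $C=\cosh2y$. Then $\nabla y=u$, and by (4.3)
$$
\sigma p=\cosh^2y,\qquad \sigma q=\sinh^2y,\qquad \sigma pq=\sinh^2y-\gamma .
$$
Taking logarithmic derivatives gives
$$
\nabla\ln\sigma=\frac S\sigma\Big(\frac1p+\frac1q-\frac{1-\mu}{pq}\Big)\nabla y=\frac S\sigma\,\nabla y=\nabla\rho .
$$
Also $\nabla\omega=2\coth y\,\nabla y$. Integrating, and using $N\to1$ at infinity, we find constants $a>0$ and $\nu\ge0$ such that
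$$
\sigma=\cosh^2y+\nu,\qquad e^\rho=a\sigma,\qquad e^\omega=a\sinh^2y . \tag{5.6}
$$
The relation $\mu=(1-p)(1-q)$ becomes $Q^2=a^2\nu(1+\nu)$.

By (5.6), $\sinh y=Ne^{\rho/2}/\sqrt a$. So $y$ is smooth up to the boundary, proper, and zero exactly on $\partial\Sigma$. Since $|\nabla y|=1$, its gradient flow identifies $\Sigma$ with $[0,\infty)\times\partial\Sigma$. As $\Sigma$ is connected, the horizon is a single circle, and $h=dy^2+b^2dx^2$ for some function $b$.

The equation for $\omega$ in (4.1) now reads
$$
\partial_y\ln(bW)=\partial_y\ln(\sinh y\cosh y).
$$
After a reparametrization of $x$, this gives $b^2=\cosh^2y/\sigma$. Put $r=e^\rho$ and $M=a(1+\nu)>|Q|$. Then
$$
r-M=a\sinh^2y,\qquad r-\frac{Q^2}{M}=a\cosh^2y ,
$$
and the static solution is exactly the Horne–Horowitz string (2.1).

## VI. General stationary black hole solution

It remains to restore the Maxwell field. The functions $N$, $\psi$ and $\Phi$ are given by (3.4), with $N_0^2=1-M/r$ and $e^{-2\Phi_0}=r$. Choose the direction of $x$ so that $\epsilon_h=dr\wedge dx/2W$, where $W=rN_0$. From (1.3) and (3.1),
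$$
dV=-\frac{\eta^2Q}{r^2}\,dr\wedge dx .
$$
On a half-cylinder, every closed one-form is a constant multiple $v\,dx$ plus an exact form. The exact form can be absorbed in $t$, so $V=(v+\eta^2Q/r)\,dx$. Finally,
$$
\sqrt2\,F-d(\psi\vartheta)=\beta\,\epsilon_h-\psi\,dV=Q\psi\Big(\frac{\eta^2}{r^2}-\frac1{W^2}\Big)dr\wedge dx=d\Big(\frac{\eta Q}{r}\,dx\Big).
$$
The solution is therefore (2.2).

Conversely, (2.1) solves (3.5) by [3]. For $|\eta|<1$, the substitutions (3.1) and (3.4) turn any such solution back into a solution of (1.4). Formula (5.6) shows that (H1)–(H4) hold, with $\delta=2$. This completes the proof of the theorem. ∎

In particular, the rotating black holes of [1] are the only regular black holes with $F=0$ or with $H=0$, and (2.2) accounts for all those carrying both charges. No causality condition has been used; excluding closed timelike curves only restricts $v$. The theorem does not cover degenerate horizons, horizon generators that cease to be timelike in the exterior, or solutions with $Q=0$ that violate (H4).
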